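\documentclass[aps,prb,preprint]{revtex4-2}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Infrared conductivity of a $d_{x^2-y^2}$-wave superconductor with vertex corrections: exact absorption edges and the fate of the $4\Delta_0$ peak}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inelastic infrared conductivity of a $d_{x^2-y^2}$-wave superconductor with a nearest-neighbor tight-binding band is obtained analytically. All vertex corrections are kept at second order in the spin-fluctuation coupling, and the gap $\Delta_0$ is taken small compared with the band energies. The umklapp kinematics is solved in closed form, which gives the line shape for all $\omega/\Delta_0$ and $T/\Delta_0$. At $T=0$, umklapp absorption begins at $\omega_-=4\Delta_0|\mu|/(4t-|\mu|)$ and is analytic at $4\Delta_0$. For $0<|\mu|\le0.4t$ it rises with exponent $7/2$ times a logarithm, and its highest singularity lies at $4\Delta_0-\omega_-$. For the Hubbard interaction in this range it is shown to overshoot the normal-state conductivity, so that a midinfrared maximum survives. Below $\omega_-$, but above $\Delta_0^2/t$, the accepted $\omega^4$ law is superseded by a larger term, $\omega^3$ times a logarithm, whose coefficient is determined.
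\end{abstract}

\maketitle

\section{Introduction}

A dirty $s$-wave superconductor absorbs light above $2\Delta$, where a photon can break one pair \cite{MB}. In a clean one, momentum conservation requires two broken pairs, and absorption starts at $4\Delta$ \cite{Orenstein}. Quinlan, Hirschfeld and Scalapino (QHS) \cite{QHS} carried this picture over to a $d_{x^2-y^2}$ gap. They inserted impurity and spin-fluctuation lifetimes into the current bubble of a nearest-neighbor tight-binding model. The resulting spectrum has a residual Drude feature and a broad peak near $4\Delta_0$. Between them lies a minimum, at $\omega^*\sim(\Gamma T_c^3)^{1/4}$ for resonant impurities of strength $\Gamma$. Vertex corrections were left out, as those authors emphasized.

These corrections turned out to be important. Walker and Smith \cite{WS} showed that transport relaxation requires umklapp collisions, which are thermally activated. The corresponding umklapp gap was studied further in Refs.~\cite{Duffy,Cavanagh}. In the normal state, vertex corrections for the square-lattice Hubbard model were computed by Mu, Sun and Millis \cite{Mu}. On a convex Fermi surface without umklapp, they reduce the conductivity to $\omega^2\ln\omega$ \cite{Sharma,Li,Gindikin}.

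The closest earlier work is that of Rosch and Howell \cite{RH}. They wrote down the complete second-order conductivity of a clean $d$-wave superconductor as a six-dimensional integral, and studied it by nodal power counting and numerically. They found $\sigma_1\propto\omega^4$ at low frequency, followed by a quadratic onset of umklapp absorption. Their formula for the threshold requires the nodes to lie within $\Delta_0/v_F$ of $(\pi/2,\pi/2)$. Their analytic results concern $\omega\ll\Delta_0$ and do not reach the peak.

Here we solve this conserving problem for the band and gap of QHS, at arbitrary $\omega/\Delta_0$, in the limit $\Delta_0/t\to0$. The main step is an explicit parametrization of all umklapp collisions on the Fermi surface. It gives the exact edges of the absorption, the behavior at those edges, and a proof that a peak exists. We also show that a class of non-umklapp collisions, classed as subleading in Ref.~\cite{RH}, dominates below the threshold once $\omega\gg\Delta_0^2/t$.

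Section II defines the model and derives the line shape. Its consequences are worked out in Section III and discussed in Section IV. Three asymptotic calculations are placed in the appendices.

\section{Infrared Conductivity}

We take $H=H_0+H_{\rm sf}$, where $H_0$ is the BCS Hamiltonian with
\begin{equation}
\xi_{\bf k}=-2t(\cos k_x+\cos k_y-m),\qquad
\Delta_{\bf k}=D(\cos k_x-\cos k_y).
\end{equation}
Here $m=-\mu/2t$ lies between 0 and 2; positive $\mu$ follows by particle-hole symmetry. The choice $D=\Delta_0/(2-m)$ makes $\Delta_0$ the largest gap on the Fermi surface. The interaction is
\begin{equation}
H_{\rm sf}=-\frac1{2N}\sum_{\bf q}g({\bf q})\,{\bm\sigma}_{\bf q}\cdot{\bm\sigma}_{-{\bf q}},\qquad
{\bm\sigma}_{\bf q}=\sum_{\bf k}c^\dagger_{{\bf k}+{\bf q}}{\bm\sigma}c_{\bf k},
\end{equation}
where $g$ is smooth, positive, and has the symmetry of the lattice. The Hubbard model is $g=U/3$. A $g$ peaked near $(\pi,\pi)$ describes exchange of spin fluctuations whose energy is large compared with $\Delta_0$.

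The current $J=e\sum v_x({\bf k})c^\dagger_{\bf k}c_{\bf k}$, with ${\bf v}=\nabla\xi$, commutes with $H_0$. By inversion symmetry a uniform field does not change the gap at linear order. For $\omega>0$ the Kubo formula can therefore be written \cite{GW,RH}
\begin{equation}
\sigma_1(\omega)=\frac{\pi(1-e^{-\omega/T})}{N\omega^3}\sum_{i,f}P_i\,
\bigl|\langle f|[H_{\rm sf},J]|i\rangle\bigr|^2\,\delta(\omega-E_f+E_i),
\label{kubo}
\end{equation}
with $P_i$ the thermal weights. Using eigenstates of $H_0$ gives the entire term of order $g^2$, including the self-energy, Maki-Thompson and Aslamazov-Larkin diagrams. The expansion applies when $\omega$ exceeds the relaxation rates.

To evaluate Eq.~(\ref{kubo}), let the label $j$ stand for a momentum ${\bf k}_j$, a spin, and a branch $\epsilon_j=\pm(\xi_j^2+\Delta_j^2)^{1/2}$. Let $\gamma_j$ create a quasiparticle at ${\bf k}_j$ on the positive branch, and destroy its time-reversed partner on the negative branch. In both cases $\gamma_j$ raises the energy by $\epsilon_j$ and the current by $e{\bf v}_j$. With $(\cos\theta_j,\sin\theta_j)=(\xi_j,\Delta_j)/\epsilon_j$, the Bogoliubov transformation gives
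\begin{equation}
{\bm\sigma}_{\bf q}=\frac12\sum_{{\bf k}_1+{\bf k}_2={\bf q}}s_{12}\,{\bm\tau}_{12}\,\gamma_1\gamma_2,\qquad
s_{12}=\sin\frac{\theta_2-\theta_1}2,\qquad {\bm\tau}={\bm\sigma}\,i\sigma^y .
\end{equation}
The antisymmetrized quartic vertex is then $-\sum_{i=1}^3g_iw_iX_i$, where $g_i=g({\bf k}_1+{\bf k}_{i+1})$ and
\begin{align}
(w_1,w_2,w_3)&=(s_{12}s_{34},\,-s_{13}s_{24},\,s_{14}s_{23}),\nonumber\\
(X_1,X_2,X_3)&=({\bm\tau}_{12}\cdot{\bm\tau}_{34},\ {\bm\tau}_{13}\cdot{\bm\tau}_{24},\ {\bm\tau}_{14}\cdot{\bm\tau}_{23}).
\end{align}
One has $\sum w_i=0$. Also $\sum X_i=0$, because four spins have no fully symmetric singlet. The spin sum of $|X_i|^2$ is 12, so that of $X_iX_l^*$ is $-6$ for $i\ne l$. Hence the squared vertex, summed over spins, is
\begin{equation}
6\sum_{i<l}(g_iw_i-g_lw_l)^2=2\sum_iW_iw_i^2,\qquad
W_1=6g_1^2+3g_1(g_2+g_3)-3g_2g_3,
\label{W}
\end{equation}
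with $W_2$ and $W_3$ obtained by permutation. Self-contractions of the vertex leave bilinears with opposite momenta, which commute with $J$. Wick's theorem and a relabeling now give
\begin{equation}
\sigma_1=\frac{\pi e^2(1-e^{-\omega/T})}{4\omega^3}\sum_{\rm branches}\int\frac{d^2k_1d^2k_2d^2k_3}{(2\pi)^6}\,
W_1V_x^2\,s_{12}^2s_{34}^2\,\delta\Bigl(\omega-\sum_j\epsilon_j\Bigr)\prod_jf(-\epsilon_j).
\label{golden}
\end{equation}
Here $f$ is the Fermi function, ${\bf V}=\sum_j{\bf v}_j$, and $\sum_j{\bf k}_j$ is a reciprocal lattice vector ${\bf G}$. For the Hubbard model $W_1=U^2$, and this is the starting formula of Ref.~\cite{RH}. Dropping vertex corrections amounts to replacing $V_x^2$ by $\sum_jv_{jx}^2$.

The left side of Eq.~(\ref{W}) is 18 times the squared projection of the vector $(g_iw_i)$ on the plane of zero sum. That plane contains $w$, so the projection has length between $g_{\min}|w|$ and $g_{\max}|w|$. Thus, process by process,
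\begin{equation}
\sigma_1[U=3g_{\min}]\le\sigma_1[g]\le\sigma_1[U=3g_{\max}].
\label{sandwich}
\end{equation}
Thresholds and exponents found for the Hubbard model therefore hold for every $g$.

We now let $\Delta_0/t\to0$ at fixed $m\neq1$, $\omega/\Delta_0$ and $T/\Delta_0$. This limit is taken before any other. All four momenta approach the Fermi surface, on which $|k_x|+|k_y|<\pi$. Only ${\bf G}=0$, $(\pm2\pi,0)$ and $(0,\pm2\pi)$ can then occur. We split $\sigma_1=\sigma_U+\sigma_{NU}$ into umklapp and non-umklapp parts. The second is smaller by a factor of order $(\Delta_0/t)^2\ln(t/\Delta_0)$ and is computed in Appendix C.

For ${\bf G}=(2\pi,0)$, momentum conservation is solved by
\begin{equation}
k_{jx}=\frac\pi2+{\bf d}_j\cdot{\bm\alpha},\qquad k_{jy}={\bf d}_j\cdot{\bm\beta},
\label{param}
\end{equation}
where ${\bf d}_1=(1,1,1)$, ${\bf d}_2=(1,-1,-1)$, ${\bf d}_3=(-1,1,-1)$ and ${\bf d}_4=(-1,-1,1)$. All six angles lie in $(-\pi/2,\pi/2)$. Indeed, $2\alpha_1=k_{1x}+k_{2x}-\pi=\pi-k_{3x}-k_{4x}$, while $4|\beta_1|\le\sum|k_{jy}|<4\pi-\sum|k_{jx}|\le2\pi$. Define
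\begin{gather}
a_i=\tan\alpha_i,\qquad b_i=\tan\beta_i,\qquad
\tilde C=\prod_i\cos\alpha_i,\qquad C=\prod_i\cos\beta_i,\nonumber\\
{\bf p}=(b_2b_3,\,b_3b_1,\,b_1b_2),\qquad B=b_1b_2b_3,\qquad h=1+|{\bf b}|^2.
\end{gather}
The addition formulas give
\begin{equation}
\cos k_{jx}=\tilde C(a_1a_2a_3-{\bf d}_j\cdot{\bf a}),\qquad
\cos k_{jy}=C(1-{\bf d}_j\cdot{\bf p}).
\label{cos}
\end{equation}
The four conditions $\xi_j=0$ are therefore equivalent to
\begin{equation}
\tilde Ca_i+Cp_i=0\quad(i=1,2,3),\qquad \tilde Ca_1a_2a_3+C=m.
\label{shell}
\end{equation}

These equations can be solved. Put $z=(C/\tilde C)^2$ and $\lambda=zB^2$. The first three say $a_i=-\sqrt z\,p_i$. The fourth becomes $C(1-\lambda)=m$, so $0\le\lambda<1$. The definition of $z$ requires
\begin{equation}
0=z\prod_i(1+b_i^2)-\prod_i(1+zp_i^2)=(1-\lambda)\,[z(h+\lambda)-1].
\end{equation}
Thus $z=1/(h+\lambda)$ and $\lambda(h+\lambda)=B^2$. The umklapp collisions form the surface
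\begin{equation}
\Phi({\bf b})\equiv C(1-\lambda)=m,\qquad
\lambda=\tfrac12\Bigl(\sqrt{h^2+4B^2}-h\Bigr),\qquad
{\bf a}=-\frac{\bf p}{\sqrt{h+\lambda}}.
\label{surface}
\end{equation}

Along any ray from the origin of ${\bf b}$ space, $C$ decreases and $\lambda$ does not. Hence $\Phi$ falls from 1 toward 0 with nonzero slope. The surface is empty for $m>1$, and it is a smooth topological sphere for $0<m<1$. Conversely, every point of it solves Eq.~(\ref{shell}). The corresponding momenta lie in the first zone, since they do so for ${\bf b}=(b_1,0,0)$ and cannot pass continuously to another copy of the Fermi surface.

It remains to find the measure. Equation (\ref{param}) has Jacobian 16, which cancels against the passage from the four $\xi_j$ to Eq.~(\ref{shell}). Also $d^3\beta=C^2d^3b$. The matrix $\partial(\tilde Ca_i)/\partial\alpha_l=\tilde C[(1+a_i^2)\delta_{il}-a_ia_l]$ has determinant $\tilde C(1-\sum\sin^2\alpha_i)$. On the surface,
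\begin{equation}
1-\sum_i\sin^2\alpha_i=\tilde C^2\Bigl(1-\sum_{i<l}a_i^2a_l^2-2a_1^2a_2^2a_3^2\Bigr)=mC(h+2\lambda)>0.
\label{jac}
\end{equation}
The four $\xi_j$ are thus regular coordinates transverse to the surface, and
\begin{equation}
d^2k_1d^2k_2d^2k_3\prod_j\delta(\xi_j)\ \to\ \frac{\delta(\Phi-m)\,d^3b}{(2t)^4\,m\sqrt{h+\lambda}\,(h+2\lambda)}.
\end{equation}
The velocity sum is ${\bf V}=8t(\tilde C,-CB)$, so that $|{\bf V}|^2=64t^2C^2(h+\lambda)(1+\lambda)$. Summing $V_x^2$ over the four vectors ${\bf G}$ gives $2|{\bf V}|^2$. The gaps follow from Eq.~(\ref{cos}):
\begin{equation}
\Delta_j=-DC\,(1+\lambda-2\,{\bf d}_j\cdot{\bf p}).
\label{gaps}
\end{equation}

Changing from $\xi_j$ to $\epsilon_j$ in Eq.~(\ref{golden}), we obtain the line shape
\begin{equation}
\sigma_U(\omega,T)=\frac{e^2}{8\pi^5mt^2\omega^3}\int d\nu\,W_1R,\qquad
d\nu=\frac{C^2(1+\lambda)\sqrt{h+\lambda}}{h+2\lambda}\,\delta(\Phi-m)\,d^3b,
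\label{main}
\end{equation}
where
\begin{equation}
R=(1-e^{-\omega/T})\int\prod_j\bigl[d\epsilon_j\,n_jf(-\epsilon_j)\bigr]\,
\delta\Bigl(\omega-\sum_j\epsilon_j\Bigr)
\Bigl(1-\frac{\Delta_1\Delta_2}{\epsilon_1\epsilon_2}\Bigr)
\Bigl(1-\frac{\Delta_3\Delta_4}{\epsilon_3\epsilon_4}\Bigr).
\label{R}
\end{equation}
Here $n_j=|\epsilon_j|/(\epsilon_j^2-\Delta_j^2)^{1/2}$ for $|\epsilon_j|>|\Delta_j|$, and $n_j=0$ otherwise. Without a gap, $R=\omega(\omega^2+4\pi^2T^2)/6$, which is Gurzhi's form \cite{Gurzhi}. The zero-temperature normal-state conductivity is therefore
\begin{equation}
\sigma_n=\frac{e^2}{48\pi^5mt^2}\int d\nu\,W_1 .
\end{equation}

\section{Results}

Unless stated otherwise, $T=0$ and $0<m<1$. The kernel $R$ then vanishes unless
\begin{equation}
x\equiv\omega-\Omega>0,\qquad \Omega=\sum_j|\Delta_j|.
\end{equation}
Write $\epsilon_j=|\Delta_j|+xr_j$, with $r_j\ge0$ and $\sum r_j=1$. For ${\rm Re}\,x>0$ the integrand of Eq.~(\ref{R}) is analytic in $x$. On compact sets of $x$ it is bounded by a constant times $\prod r_j^{-1/2}$, uniformly in the gaps. So $R$ is analytic there. If no gap vanishes, $R/x$ is also analytic at $x=0$, and the Dirichlet integrals give
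\begin{equation}
R\simeq\pi^2\sqrt{|\Delta_1\Delta_2\Delta_3\Delta_4|}\times
\begin{cases}
x, & \Delta_1\Delta_2<0,\ \Delta_3\Delta_4<0,\\[2pt]
\dfrac{x^3}{96}\Bigl(\dfrac1{|\Delta_1|}+\dfrac1{|\Delta_2|}\Bigr)\Bigl(\dfrac1{|\Delta_3|}+\dfrac1{|\Delta_4|}\Bigr), & \Delta_1\Delta_2>0,\ \Delta_3\Delta_4>0.
\end{cases}
\label{edge}
\end{equation}
The edges of the spectrum are thus set by the extrema of $\Omega$ on the surface (\ref{surface}).

The minimum can be read off from Eq.~(\ref{gaps}). Since $\sum{\bf d}_j=0$,
\begin{equation}
\Omega\ge\Bigl|\sum_j\Delta_j\Bigr|=4Dm\,\frac{1+\lambda}{1-\lambda}\ge4Dm.
\label{lower}
\end{equation}
Equality holds precisely on the arcs where $B=0$ and $|{\bf p}|\le1/2$. The umklapp threshold is therefore
\begin{equation}
\omega_-=\frac{4m\Delta_0}{2-m}=\frac{4\Delta_0|\mu|}{4t-|\mu|}.
\label{omegaminus}
\end{equation}
It rises from 0 at half filling to $4\Delta_0$ at $|\mu|=2t$, where umklapp disappears. For small $m$ it agrees with the nodal estimate of Ref.~\cite{RH}.

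On these arcs the four gaps have the same sign, so both coherence factors vanish at threshold. Set $\delta=(\omega-\omega_-)/\omega_-$. For the Hubbard model with $m<2/3$, Appendix A gives
\begin{equation}
\sigma_U=\frac{e^2U^2}{105\sqrt2\,\pi^3t^2}
\left[\frac3{1-m^2}+\frac8{\sqrt{(4-m^2)(4-9m^2)}}\right]\delta^{7/2}\ln\frac1\delta+O(\delta^{7/2}).
\label{onset}
\end{equation}
By Eq.~(\ref{sandwich}), the exponent and the logarithm are the same for any $g$. This onset is much softer than the quadratic one found for linearized nodes \cite{RH}.

At $T>0$ the edge acquires an activated tail. For $0<\omega<\omega_-$ and $m<2/3$,
\begin{equation}
\lim_{T\to0}T\ln\sigma_U(\omega,T)=-\tfrac12(\omega_--\omega).
\label{tail}
\end{equation}
To see this, note that on the energy shell $\prod f(-\epsilon_j)$ equals $\exp[-(\sum|\epsilon_j|-\omega)/2T]$ to within a factor 16, and that $\sum|\epsilon_j|\ge\omega_-$. The bound is reached at $b_1=0$, $p_1=\omega/2\omega_-$, with $\epsilon_{1,2}=-|\Delta_{1,2}|$ and $\epsilon_{3,4}=|\Delta_{3,4}|$. The squared vertex (\ref{W}) is positive almost everywhere nearby, so Laplace's method gives Eq.~(\ref{tail}). As $\omega\to0$ this is the activated behavior of Ref.~\cite{WS}, with the activation energy now fixed at $\omega_-/2$.

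We turn next to the region of the peak. The value $\Omega=4\Delta_0$ would require all four momenta to be among the antinodes $(\pm k_a,0)$ and $(0,\pm k_a)$, where $\pi/2<k_a<\pi$. If their $y$ components cancel, their $x$ components add to an even multiple of $k_a$, which cannot be $2\pi$. The surface is compact, so $\omega_+\equiv\max\Omega$ is strictly less than $4\Delta_0$. It follows that \emph{$\sigma_U$ is analytic for all $\omega>\omega_+$, and in particular at $4\Delta_0$}. Four antinodal quasiparticles can be created only in opposite pairs, for which ${\bf V}=0$. The bubble approximation counts those processes with full weight.

For $m\le1/5$ the upper edge is also elementary:
\begin{equation}
\omega_+=8D(1-m)=4\Delta_0-\omega_-.
\label{omegaplus}
\end{equation}
To prove this, write $\Omega$ as the largest of the sums $\sum\pm\Delta_j$. With two signs of each kind the sum is $\pm8DCp_i$, and
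\begin{equation}
C|p_1|=\cos\beta_1\cos(|\beta_2|-|\beta_3|)-m-C\lambda\le1-m.
\label{twotwo}
\end{equation}
Equality holds at $\beta_1=0$, $|\beta_2|=|\beta_3|$. For the other sign choices, note that $C\lambda=\prod|\sin\alpha_i|<3^{-3/2}<1/5$ by Eq.~(\ref{jac}). Also $C|{\bf d}_j\cdot{\bf p}|\le1+C\lambda$, because $|\cos k_{jx}|\le1$. Four equal signs then give at most $D(4m+8C\lambda)$, and three equal signs at most $D(4+2m+8C\lambda)$. Both are below $6D$, whereas $8D(1-m)\ge6.4D$.

The maxima in Eq.~(\ref{twotwo}) are nondegenerate, since $\beta_1$ and $|\beta_2|-|\beta_3|$ are local coordinates on the surface. At each maximum two gaps are positive and two negative. By Eqs.~(\ref{W}) and (\ref{edge}), $W_1R$ summed over relabelings starts as a positive multiple of $x\,\theta(x)=x+|x|\,\theta(-x)$. Integration over the two coordinates leaves a singular part
\begin{equation}
\sigma_U^{\rm sing}\simeq A\,(\omega_+-\omega)^2\,\theta(\omega_+-\omega),\qquad A>0.
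\end{equation}
Thus $d^2\sigma_U/d\omega^2$ jumps downward at $4\Delta_0-\omega_-$.

One may ask whether a peak remains at all. Equation (\ref{R}) is a convolution $R=P_{12}*P_{34}$ of two functions of Mattis-Bardeen type, each satisfying $P(\epsilon)=\epsilon+O(\Delta_0)$. Let $E_j=(\xi_j^2+\Delta_j^2)^{1/2}$. For $\epsilon\gg\Delta_0$, uniformly in the gaps,
\begin{equation}
\int_0^\epsilon P_{12}=\!\!\iint\limits_{\substack{\xi_1,\xi_2>0\\E_1+E_2<\epsilon}}\!\!d\xi_1d\xi_2\Bigl(1-\frac{\Delta_1\Delta_2}{E_1E_2}\Bigr)
=\frac{\epsilon^2}2-\Delta_1\Delta_2\ln^2\frac\epsilon{\Delta_0}+O\Bigl(\Delta_0^2\ln\frac\epsilon{\Delta_0}\Bigr).
\end{equation}
In the convolution, each term linear in $P(\epsilon)-\epsilon$ is the integral of the corresponding correction above. The quadratic term is $O(\Delta_0^2\omega)$. For $\omega\gg\Delta_0$ we get
\begin{equation}
\frac{\sigma_U}{\sigma_n}=1-\frac{12\langle\Delta_1\Delta_2\rangle}{\omega^2}\ln^2\frac\omega{\Delta_0}
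+O\Bigl(\frac{\Delta_0^2}{\omega^2}\ln\frac\omega{\Delta_0}\Bigr),
\label{high}
\end{equation}
where the average is taken with weight $W_1d\nu$.

Appendix B shows that $\langle\Delta_1\Delta_2\rangle<0$ for the Hubbard model with $m\le1/5$. Then $\sigma_U$, which is continuous and vanishes below $\omega_-$, approaches $\sigma_n$ from above. \emph{It must have a maximum higher than the normal-state conductivity.} For $3/5\le m<1$ the average is positive, and the approach is from below. The high-frequency overshoot therefore measures whether umklapp collisions connect gaps of opposite sign.

Below $\omega_-$, and at all frequencies if $m>1$, only $\sigma_{NU}$ is left. Let $\partial_\parallel$ be the derivative along the straight line tangent to the Fermi surface at ${\bf k}$, and define
\begin{equation}
\kappa=\partial_\parallel^2\xi,\qquad u=\frac{\partial_\parallel^2v_x}{\kappa},\qquad
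\overline W=6g(2{\bf k})^2+6g(2{\bf k})g(0)+51g(0)^2 .
\end{equation}
For the Hubbard model $\overline W=7U^2$. Appendix C gives, with logarithmic accuracy,
\begin{equation}
\sigma_{NU}=\frac{e^2\omega^2}{960\pi^5}\ln\frac t{\Delta_0}\oint d\ell\,
\frac{\overline Wu^2}{v^3\kappa}\,F\Bigl(\frac\omega{|\Delta_{\bf k}|}\Bigr),
\label{NU}
\end{equation}
where $d\ell$ is arc length on the Fermi surface and
\begin{equation}
F\Bigl(\frac\omega\Delta\Bigr)=\frac{120}{\omega^5}\int_\Delta^\infty\prod_{j=1}^4\frac{\epsilon_j\,d\epsilon_j}{\sqrt{\epsilon_j^2-\Delta^2}}
\Bigl(1-\frac{\Delta^2}{\epsilon_3\epsilon_4}\Bigr)\max\Bigl(\omega-\sum_j\epsilon_j,\,0\Bigr).
\label{F}
\end{equation}
The function $F$ vanishes for $\omega<4\Delta$ and tends to 1 at high frequency, where the normal-state form of Refs.~\cite{Sharma,Li,Gindikin} is recovered. It does not depend on the band or on $g$. Equation (\ref{NU}) holds for any inversion-symmetric band whose Fermi surface is a single closed curve of positive curvature.

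For $\omega\ll\Delta_0$ only the neighborhoods of the four nodes contribute, and for our band
\begin{gather}
\sigma_1(\omega)\simeq\frac{\varphi\,e^2\,\overline W}{960\pi^5m^3(2+m)}\,
\frac{\omega^3}{t^4\Delta_0}\ln\frac t{\Delta_0},\label{cubic}\\
\varphi=\frac16\int_0^\infty dz\,z^4K_1^2(z)\bigl[K_1^2(z)-K_0^2(z)\bigr].\nonumber
\end{gather}
Here $\omega<\omega_-$, $K_0$ and $K_1$ are modified Bessel functions, and $\overline W$ is taken at a node. This exceeds the $\omega^4$ term of Ref.~\cite{RH} by a factor of order $(\Delta_0/\omega)\ln(t/\Delta_0)$. It comes from creating two quasiparticles near each of two opposite nodes. For linearized nodes that process gives only $\omega^6$ \cite{RH}, but linearization fails above $\Delta_0^2/t$ \cite{Titov,RH}.

Finally, dilute impurities add at leading order a term proportional to $\Gamma$, the tail of the residual Drude feature of QHS. Suppose that this tail is decreasing at $\omega_-$ and dominates $\sigma_{NU}$. Balancing its slope against that of Eq.~(\ref{onset}) puts the conductivity minimum at $\omega^*=\omega_-(1+\delta^*)$, with
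\begin{equation}
(\delta^*)^{5/2}\ln(1/\delta^*)\propto\Gamma .
\end{equation}
In this regime the minimum approaches $\omega_-$ as the sample is made cleaner, instead of falling as $\Gamma^{1/4}$.

\section{Conclusions}

For the band and gap studied by QHS, the second-order inelastic conductivity can be found analytically with all vertex corrections. It consists of a weak $\omega^3$ background, a soft umklapp onset at $\omega_-$, and a smooth approach to the normal-state value. Near half filling the midinfrared maximum survives, for the Hubbard interaction, because the gap changes sign. The value $4\Delta_0$, however, is not a singular point of the leading-order spectrum. For $|\mu|\le0.4t$ it is instead the sum of the two edge frequencies,
\begin{equation}
\omega_-+\omega_+=4\Delta_0,
\end{equation}
whatever the momentum dependence of the coupling. A band filling of 0.85, as used by QHS, corresponds to $m\approx0.15$. This gives $\omega_-\approx0.32\Delta_0$ and $\omega_+\approx3.68\Delta_0$.

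The scope of these results should be kept in mind. They are of second order in a static interaction, so they omit the spin resonance that shapes the spectrum at strong coupling \cite{Abanov}. They require $\Delta_0\ll|\mu|$, a condition not met by the value $\Delta_0=0.6t$ in the numerical work of QHS, and finite $\Delta_0/t$ will modify the edges. We have proved that a maximum exists, but its position requires a quadrature of Eq.~(\ref{main}), which we have not carried out. The closed-form umklapp surface is special to nearest-neighbor hopping. By contrast, Eq.~(\ref{NU}), and with it the $\omega^3$ law, extends to generic convex Fermi surfaces.

\appendix

\section{Onset of umklapp absorption}

Take $W_1=U^2$ and $m<2/3$, and let $y_j=-4\Delta_j/\omega_-$. By Eq.~(\ref{lower}), absorption at small $\delta$ is confined to $\lambda\lesssim\delta$. Where all $y_j\gg\delta$, we have $x\simeq\omega_-(\delta-2\lambda)$, and the second line of Eq.~(\ref{edge}) applies. The measure is invariant under relabeling, so we may average over the three pairings:
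\begin{equation}
\sigma_U\simeq\frac{e^2U^2}{768\pi^3mt^2}\int_{2\lambda<\delta}d\nu\,Y\,(\delta-2\lambda)^3,\qquad
Y=\frac23\sqrt{y_1y_2y_3y_4}\sum_{j<l}\frac1{y_jy_l}.
\label{A1}
\end{equation}
At an ordinary point of a threshold arc, $\lambda\simeq B^2/h$ is quadratic in the transverse coordinate. Such points contribute $O(\delta^{7/2})$. Logarithms arise where arcs cross and where they end. We use $\int_{-1}^1(1-s^2)^3ds=32/35$ and abbreviate
\[
I=\frac{32}{35\sqrt2}\,\delta^{7/2}\ln\frac1\delta .
\]

There are six crossings, on the coordinate axes. Near the $b_3$ axis,
\[
Y\simeq4,\qquad \lambda\simeq(1-m^2)(b_1b_2)^2,\qquad d\nu\simeq\frac{m\,db_1db_2}{\sqrt{1-m^2}}.
\]
The product $w=b_1b_2$ has density $2\ln(1/|w|)$, which is $\ln(1/\delta)$ at $w\sim\sqrt\delta$. Each crossing thus contributes $4mI/(1-m^2)$ to the integral in Eq.~(\ref{A1}).

On the curve $b_1=0$ one has $h+p_1^2=m^{-2}$, and $|p_1|$ reaches $(1-m)/m>1/2$. This curve contains eight end points $|p_1|=1/2$, so there are 24 in all. At each, $h=m^{-2}-1/4$. Near one with $p_1=1/2$,
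\[
y_{1,2}\simeq1-2p_1\mp2b_1(b_2+b_3),\qquad y_{3,4}\simeq2,\qquad
Y\simeq\frac4{3\sqrt{y_1y_2}},\qquad \lambda\simeq\frac{b_1^2}{4h}.
\]
Since $|\partial(C,p_1)/\partial(b_2,b_3)|=m^3|b_2^2-b_3^2|=m^3\sqrt{h(h-2)}$, the measure is $d\nu\simeq db_1dp_1/(mh\sqrt{h-2})$. The $p_1$ integral of $Y$ gives $\frac23\ln(1/|b_1|)\simeq\frac13\ln(1/\delta)$. After the $b_1$ integral, each end point contributes
\[
\frac{2I}{3m\sqrt{h(h-2)}}=\frac{8mI}{3\sqrt{(4-m^2)(4-9m^2)}}.
\]

Equation (\ref{edge}) fails in the strips where one gap, say $y_1$, is $O(\delta)$. These strips contain all contributing points with a negative $y_1$, since then $\sum|y_j|\ge4+2|y_1|$. In such a strip $|y_2|\lesssim\sqrt\delta$. The energy integrals in Eq.~(\ref{R}) give at most a factor of order $\delta\,[\delta(|y_2|+\delta)]^{1/2}$. The coherence factors give at most one of order $\delta/(|y_2|+\delta)$. Integration over $y_1$ and $y_2$ yields $O(\delta^{15/4})$, which is negligible. Adding the six crossings and 24 end points gives Eq.~(\ref{onset}).

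\section{Sign of the gap correlation}

For constant $W_1$, we may replace $\Delta_1\Delta_2$ by its average over the six pairs. By Eq.~(\ref{gaps}), $\langle\Delta_1\Delta_2\rangle$ then has the sign of
\begin{equation}
\int d\nu\,C^2\Bigl[(1+\lambda)^2-\tfrac43|{\bf p}|^2\Bigr].
\label{B1}
\end{equation}
We use the equation of the surface in the form
\begin{equation}
h+|{\bf p}|^2+B^2=(1-\lambda)^2/m^2.
\label{B2}
\end{equation}
If $|{\bf p}|^2\ge3/4$, then $h-1\ge\sqrt3\,|{\bf p}|\ge3/2$, and so $m^{-2}\ge13/4$. For $m\ge3/5$ this is impossible, and the integrand is positive everywhere.

Now let $m\le1/5$. The integrand is negative where $|{\bf p}|^2>3$. It suffices to show that the region $|{\bf p}|^2\le3$ also contributes negatively.

In that region the arithmetic-geometric mean inequality gives $B^2\le1$ and $h\ge1+3|B|^{2/3}\ge4B^2$. Hence $\lambda\le B^2/h\le1/4$, and Eq.~(\ref{B2}) gives $h>10$. Let $b_1>0$ be the largest component in magnitude, and put $r^2=b_2^2+b_3^2$. We have $r^2\le3/b_1^2$ and $\lambda\le b_2^2b_3^2\le r^4/4$. These give in succession
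\[
b_1^2>3,\qquad r^2<1,\qquad b_1^2>8,\qquad r^2<3/8,\qquad \lambda<0.036 .
\]
Inserting the last two bounds in Eq.~(\ref{B2}), we find
\begin{equation}
0.7<m^2b_1^2\le1,\qquad b_1^2>17.5,\qquad r^2<0.18,\qquad \lambda\le b_2^2b_3^2<0.01 .
\label{B3}
\end{equation}
The region therefore consists of six equivalent caps around the axes.

On a cap, use $b_2$ and $b_3$ as coordinates. Here $|\partial\Phi/\partial b_1|=mb_1/(1+b_1^2)+C\,\partial\lambda/\partial b_1$, with $0\le b_1\partial\lambda/\partial b_1\le2\lambda$. Equations (\ref{main}) and (\ref{B3}) then show that $C^2d\nu$ lies between $0.9$ and $1.2$ times $m^3db_2db_3$.

Put $s=r^2/m^2$. Since $|{\bf p}|^2\ge0.7s$, the bracket in Eq.~(\ref{B1}) is less than $1.03-0.9s$. Since $|{\bf p}|^2<s+0.01$, the cap contains the disk $s\le2.9$. Outside that disk the bracket is negative. In units of $\pi m^5$, the disk contributes less than
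\[
1.2\,\frac{(1.03)^2}{1.8}-0.9\,\frac{(1.58)^2}{1.8}<0 .
\]
Thus $\langle\Delta_1\Delta_2\rangle<0$ for $0<m\le1/5$.

\section{Non-umklapp absorption}

The Fermi surface has positive curvature, because $\kappa$ is a positive multiple of $m(1-\cos k_x\cos k_y)$. Such a curve meets a translate of itself in at most two points. The solutions of $\sum{\bf k}_j=0$ on it are therefore $({\bf k},-{\bf k},{\bf k}',-{\bf k}')$ and its permutations, all with ${\bf V}=0$ \cite{RH,Gindikin}. In the estimates below we set $t=1$.

If ${\bf k}'$ stays away from $\pm{\bf k}$, the four $\xi_j$ are regular transverse coordinates and ${\bf V}=O(\omega)$. This region contributes $O(\omega^2)$ to Eq.~(\ref{golden}), with no logarithm. Near the remaining, collinear, configurations write
\begin{equation}
{\bf k}_{1,2}={\bf k}\pm({\bf q}+{\bf q}'),\qquad {\bf k}_{3,4}=-{\bf k}\pm({\bf q}-{\bf q}').
\end{equation}
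There are three such regions, according to which momentum is close to ${\bf k}_1$. We include all three by replacing $W_1w_1^2$ with $\sum_iW_iw_i^2$, where now $g_1=g(2{\bf k})$ and $g_2=g_3=g(0)$.

The combinations $\sum\xi_j$, $\xi_1-\xi_2$ and $\xi_3-\xi_4$ fix the normal components of ${\bf k}$, ${\bf q}$ and ${\bf q}'$. The fourth combination is $Z=\xi_1+\xi_2-\xi_3-\xi_4$. Both $Z$ and ${\bf V}$ are odd in ${\bf q}$ and odd in ${\bf q}'$. Let $q$ and $q'$ be the tangential components, and let $\rho=|q|+|q'|$. On the energy shell, Taylor expansion gives
\begin{equation}
Z=4\kappa\,qq',\qquad V_x=4qq'\,\partial_\parallel^2v_x=uZ,
\end{equation}
up to terms $O(\omega\rho+\omega^2)$.

In the sector $|q|>|q'|$, $|q|\gg\sqrt\omega$, we can trade $q'$ for $Z$. The measure becomes
\begin{equation}
d^2k_1d^2k_2d^2k_3=16\,d^2k\,d^2q\,d^2q'\simeq\frac{d\ell\,d^4\xi}{v^3\kappa}\,\frac{dq}{|q|}.
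\end{equation}
Integrating over both signs of $q$ and adding the sector $|q'|>|q|$ gives a factor $2\ln(t/\omega)\simeq2\ln(t/\Delta_0)$. The region $\rho\lesssim\sqrt\omega$ contributes only $O(\omega^2)$. Relative corrections that vanish with $\rho$ do not affect the coefficient of the logarithm. In particular, the four gaps may be set equal, with magnitude $\Delta=|\Delta_{\bf k}|$.

The $\xi$ integrals factorize after a Laplace transform in $\omega$. Let
\[
[Q]=\int d\xi_1d\xi_2\,e^{-\tau(E_1+E_2)}\,s_{12}^2\,Q,\qquad
s_{12}^2=\frac12\Bigl(1-\frac{\xi_1\xi_2+\Delta^2}{E_1E_2}\Bigr).
\]
The integrals of $1$, $1/E$, $\xi^2$ and $\xi^2/E$ against $e^{-\tau E}d\xi$ are $2\Delta K_1$, $2K_0$, $2\Delta^2K_2/\tau$ and $2\Delta K_1/\tau$, all at argument $\Delta\tau$. Using $K_2-K_0=2K_1/(\Delta\tau)$, we obtain
\begin{equation}
[1]=2\Delta^2(K_1^2-K_0^2),\qquad
[(\xi_1+\xi_2)^2]=\frac{4\Delta^2K_1^2}{\tau^2},\qquad
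[(\xi_1-\xi_2)^2]=\frac{12\Delta^2K_1^2}{\tau^2},
\end{equation}
while $[\xi_1]=[\xi_2]=0$. The last two moments are in the ratio $1:3$ for every $\tau$, which is why the line shape is independent of $g$. It follows that
\begin{equation}
\int d^4\xi\,e^{-\tau\sum E_j}Z^2\sum_iW_iw_i^2
=16\,(W_1+3W_2+3W_3)\,\frac{\Delta^4K_1^2(K_1^2-K_0^2)}{\tau^2}.
\label{C5}
\end{equation}
The combination $W_1+3W_2+3W_3$ is $\overline W$. The last factor is the Laplace transform of $\omega^5F/120$, with $F$ given by Eq.~(\ref{F}). Collecting the constants, $(\pi/4)\times2\times16/[120\,(2\pi)^6]=1/(960\pi^5)$, we arrive at Eq.~(\ref{NU}).

Near a node $\Delta=v_\Delta|\ell|$. For $\omega\ll\Delta_0$ the four nodes therefore give
\[
\oint d\ell\,F\simeq\frac8{v_\Delta}\int_0^\infty d\Delta\,F(\omega/\Delta)=\frac{8\varphi\,\omega}{v_\Delta}.
\]
Integrating the last factor of Eq.~(\ref{C5}) over $\Delta$ must give $6\varphi/\tau^7$, which identifies $\varphi$ with the Bessel integral quoted in the text. At a node $\cos k_0=m/2$, and
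\[
v=2\sqrt2\,t\sin k_0,\qquad \kappa=tm,\qquad u^2=\frac{\sin^2k_0}{m^2},\qquad v_\Delta=\sqrt2\,D\sin k_0 .
\]
These values give Eq.~(\ref{cubic}). Near a node the logarithmic range is $\sqrt{\omega/t}\ll|q|\ll\omega/\Delta_0$. It closes at $\omega\sim\Delta_0^2/t$, below which the nodal expansion of Ref.~\cite{RH} applies.

\begin{thebibliography}{99}

\bibitem{MB} D. C. Mattis and J. Bardeen, Phys. Rev. {\bf 111}, 412 (1958).

\bibitem{Orenstein} J. Orenstein, S. Schmitt-Rink, and A. E. Ruckenstein, in {\it Electronic Properties of High-$T_c$ Superconductors}, edited by H. Kuzmany {\it et al.} (Springer, Berlin, 1990), p. 254.

\bibitem{QHS} S. M. Quinlan, P. J. Hirschfeld, and D. J. Scalapino, Phys. Rev. B {\bf 53}, 8575 (1996).

\bibitem{WS} M. B. Walker and M. F. Smith, Phys. Rev. B {\bf 61}, 11285 (2000); arXiv:cond-mat/9910171.

\bibitem{Duffy} D. Duffy, P. J. Hirschfeld, and D. J. Scalapino, Phys. Rev. B {\bf 64}, 224522 (2001); arXiv:cond-mat/0106169.

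\bibitem{Cavanagh} D. C. Cavanagh and B. J. Powell, arXiv:1902.02030.

\bibitem{Mu} A. Mu, Z. Sun, and A. J. Millis, arXiv:2205.09217.

\bibitem{Sharma} P. Sharma, A. Principi, and D. L. Maslov, arXiv:2106.02616.

\bibitem{Li} S. Li, P. Sharma, A. Levchenko, and D. L. Maslov, arXiv:2309.12571.

\bibitem{Gindikin} Y. Gindikin and A. V. Chubukov, arXiv:2401.17392.

\bibitem{RH} A. Rosch and P. C. Howell, Phys. Rev. B {\bf 72}, 104510 (2005); arXiv:cond-mat/0503718.

\bibitem{GW} W. G\"otze and P. W\"olfle, Phys. Rev. B {\bf 6}, 1226 (1972).

\bibitem{Gurzhi} R. N. Gurzhi, Sov. Phys. JETP {\bf 8}, 673 (1959).

\bibitem{Titov} M. L. Titov, A. G. Yashenkin, and D. N. Aristov, arXiv:cond-mat/9503112.

\bibitem{Abanov} Ar. Abanov, A. V. Chubukov, and J. Schmalian, Phys. Rev. B {\bf 63}, 180510 (2001).

\end{thebibliography}

\end{document}
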